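\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\degen}{\unrhd}
\newcommand{\peel}{\rightsquigarrow}
\newcommand{\un}[1]{\langle #1\rangle}
\newcommand{\MM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\sB}{\mathsf B}

\title{Optimal rank and explicit overheads\\ for rectangular matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
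\maketitle

\begin{abstract}
We prove that, over every field and for every fixed $k<\frac12$, the product of
an $n\times n^k$ matrix and an $n^k\times n$ matrix has rank $\Theta(n^2)$ and
takes $n^2(\log n)^{O(1)}$ arithmetic operations. Quadratic rank was known for
$k<0.172$, while Uzna\'nski's bound $n^{2+o(1)}$ reaches $k=\frac12$. More
generally, dimensions $n^a\ge n^b\ge n^c$ give rank $\Theta(n^{a+b})$ whenever
$c<\frac{ab}{a+b}$. For all other shapes we replace the factor $n^{o(1)}$ in
Uzna\'nski's theorem by an explicit one. In particular, square matrix
multiplication has border rank at most $n^{9/4}(\log n)^{O(\log\log n)}$ and
takes at most $n^{9/4}\exp((\log n)^{3/5+o(1)})$ operations.
\end{abstract}

\section{Introduction}

The recent upper bounds on the exponents of matrix multiplication have been
followed by matching lower bounds. What remains to be improved is the factor
$n^{o(1)}$ that an exponent ignores. This note removes that factor from the rank
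of thin products and bounds it for all the others.

\paragraph{Complexity convention.}
No $o(1)$ term is suppressed. The field $\FF$ and the shape are fixed, and
constants may depend on both. Operations are counted in arithmetic circuits with
constants from $\FF$. Logarithms are natural, and sizes are rounded up unless we
say otherwise.

\medskip
For $a\ge b\ge c\ge0$ with $b>0$, put
\[
 \Phi(a,b,c)=
 \begin{cases}
 a+b,&c\le\dfrac{ab}{a+b},\\[8pt]
 \dfrac{(ab+bc+ca)^2}{4abc},&c\ge\dfrac{ab}{a+b}.
 \end{cases}
\]
Extending OpenAI's bound $\omega\le9/4$~\cite{oai}, Uzna\'nski~\cite{uzn} showed
that a product with dimensions $n^a,n^b,n^c$ costs $n^{\Phi+o(1)}$ in
characteristic zero. Amanov, van den Berg and Zuiddam~\cite{abz} treat arbitrary
fields. OpenAI~\cite{oailb} and Vassilevska Williams~\cite{vw} give the lower
bounds: $\omega=9/4$, and the shape $(1,k,1)$ has exponent two only for
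$k\le\frac12$. We quote these last two papers from the account in~\cite{lee} and
do not use them in any proof.

Sharper estimates were available for very thin products. For the shape
$(1,k,1)$, Coppersmith~\cite{cop} obtained rank $O(n^2\log^2n)$ at
$k=2/(5\log_25)\approx0.172$, and Lee~\cite{lee} recently obtained rank $O(n^2)$
for every smaller $k$. Lee also asks how large $k$ can be if the overhead is to
be polylogarithmic or constant. The threshold is $\frac12$ in both cases.

\begin{theorem}\label{thm:thin}
If $c<\frac{ab}{a+b}$, matrix multiplication with dimensions $n^a,n^b,n^c$, in
any order, has rank $\Theta(n^{a+b})$ and takes $n^{a+b}(\log n)^{O(1)}$
arithmetic operations.
\end{theorem}

For the remaining shapes, write
$\mathcal E(n)=(\log n)^{3/5}(\log\log n)^{4/5}$.

\begin{theorem}\label{thm:all}
If $c\ge\frac{ab}{a+b}$, matrix multiplication with dimensions $n^a,n^b,n^c$, in
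any order, has border rank at most $n^{\Phi}(\log n)^{O(\log\log n)}$. Its rank
and its arithmetic complexity are at most $n^{\Phi}e^{O(\mathcal E(n))}$.
\end{theorem}

Substituting the shape $(1,k,1)$ gives the following.

\begin{corollary}\label{cor:curve}
Over every field, the product of an $n\times n^k$ matrix and an $n^k\times n$
matrix satisfies these bounds, where $\phi=1+k+\frac1{4k}$.
\begin{center}
\begin{tabular}{llll}
\toprule
 & border rank & rank & operations\\
\midrule
$k<\frac12$ & $\Theta(n^2)$ & $\Theta(n^2)$ & $n^2(\log n)^{O(1)}$\\[3pt]
$k\ge\frac12$ & $\le n^{\phi}(\log n)^{O(\log\log n)}$ &
 $\le n^{\phi}e^{O(\mathcal E(n))}$ & $\le n^{\phi}e^{O(\mathcal E(n))}$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

We know of no earlier explicit bound on the overhead for $k\ge\frac12$. We do
not prove that Theorem~\ref{thm:all} is optimal. In particular, we do not obtain
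a polylogarithmic overhead for square matrices, nor rank $O(n^2)$ at the endpoint
$k=\frac12$.

Both proofs shorten a polynomial product step by step. Each step yields two
sectors that share a leg, and the sectors must then be separated. For
Theorem~\ref{thm:thin} we do this without wasting any output coordinate: we
filter the output space so that the quotients are matrix products
(Sections~\ref{sec:peel} and~\ref{sec:shape}). In a tensor power, a slightly
atypical part of the filtration fills a constant fraction of the space it
generates, and the dimension of that space bounds the number of products
(Section~\ref{sec:rank}). For Theorem~\ref{thm:all} we separate the sectors with
a long convolution that can be reused many times before a constant factor is
lost (Sections~\ref{sec:reuse} and~\ref{sec:time}).

\paragraph{Relation to earlier work.}
Lemma~\ref{lem:split} combines the two splittings of
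\cite[Lemmas~4.1 and~4.2]{oai}. Its case $e=1$ is the packing of
Pass~\cite{pass}, whose constructive proof of $\omega\le9/4$ also changes the two
input lengths alternately. Separation of a shared leg by a convolution and convex
weights is due to~\cite[Proposition~3.1]{oai}. Li~\cite{li} relates it to
Strassen's laser method~\cite{str}. Lemmas~\ref{lem:sep} and~\ref{lem:step} are
variants of it, the first using Behrend's spheres~\cite{beh}. The ratios of
lengths that we follow are those at which the inequalities of~\cite{uzn} are
tight. The idea of moving a type off the mode, so that a tail sum becomes
geometric, is Lee's~\cite{lee}. We also use Sch\"onhage's direct-sum identity and
his batching argument~\cite{sch}, and Bini's interpolation~\cite{bini}. The new
ingredients are the peelings, their conversion into exact rank bounds, and the
reuse of the separating convolution. Strassen's spectral theorem is not needed.

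\section{Polynomial products and finite constructions}\label{sec:finite}

This section fixes notation and states the splitting on which both proofs rest.
We take $\FF$ infinite for now, and return to finite fields at the end of each
main proof.

A tensor is a trilinear form with legs $1,2,3$, and from now on $i,j,k$ denote
the three legs in some order. We write $T\ge S$ if linear substitutions on the
legs turn $T$ into $S$. We write $T\degen S$ if substitutions over
$\FF[\varepsilon,\varepsilon^{-1}]$ turn $T$ into $S+O(\varepsilon)$. Let
$\un Q$ be the direct sum of $Q$ copies of $xyz$. The rank and border rank of $T$
are the least $Q$ with $\un Q\ge T$ and $\un Q\degen T$, respectively.

Let $B_i(q)$ be the dot product of length $q$ between legs $j$ and $k$. With leg
$3$ as output,
\[
 \MM(d)=B_1(d_1)\otimes B_2(d_2)\otimes B_3(d_3)
\]
is a matrix product with inner dimension $d_3$ and a $d_1\times d_2$ result.
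Permuting the $d_i$ preserves rank and border rank, and changes arithmetic
complexity by at most a constant factor~\cite{bs}. The convolution
\[
 C_{ij}(r,s)=\sum_{0\le\alpha<r}\ \sum_{0\le\beta<s}
 x^{(i)}_\alpha x^{(j)}_\beta x^{(k)}_{\alpha+\beta}=C_{ji}(s,r)
\]
multiplies polynomials of lengths $r$ and $s$. It satisfies
\begin{equation}\label{eq:basic}
\begin{aligned}
 \un{r+s-1}&\ge C_{ij}(r,s), & C_{ij}(r,s)\otimes B_i(b)&\ge C_{ij}(r,bs),\\
 C_{ij}(r,r)&\ge\un r, & C_{ij}(r,b(r+s))&\ge C_{ij}(r,s)\otimes B_i(b).
\end{aligned}
\end{equation}
The relations on the left come from evaluation and interpolation. Those on the
right come from cutting the second input into $b$ blocks, and from placing $b$
inputs far enough apart that their products do not overlap.

As in~\cite{uzn}, tensors are \emph{matched sectors sharing leg $i$} if their
variables are disjoint on legs $j$ and $k$.

\begin{lemma}[Splitting]\label{lem:split}
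Let $r,s,s',s'',m,e$ be positive integers with
\begin{equation}\label{eq:room}
 e(r+s'+s''-1)\le m(s-s').
\end{equation}
After changing bases and deleting variables on legs $j$ and $k$, the tensor
$C_{ij}(r,s)\otimes B_i(m)$ becomes $T_0+T_1+E$, where
\[
 T_0\cong C_{ij}(r,s')\otimes B_i(m+e),\qquad
 T_1\cong C_{ik}(r,s'')\otimes B_i(e)
\]
are matched sectors sharing leg $i$. Every term of $E$ has a variable of $T_1$ on
leg $j$ and a variable of $T_0$ on leg $k$. If equality holds in
\eqref{eq:room}, nothing is deleted.
\end{lemma}

The proof is in Appendix~\ref{app:split}. We will also use Yates's algorithm: a
Kronecker product of $N$ matrices, each with at most $R$ rows and columns, can be
applied to a vector in $O(NR^{N+1})$ operations.

\section{Peeling the output space}\label{sec:peel}

We now introduce a reduction that accounts for every output coordinate, and show
that splitting and separation can be carried out within it. In
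Sections~\ref{sec:peel}--\ref{sec:rank} a tensor is viewed as a bilinear map
$T:X\times Y\to Z$ with output leg $3$, whose values span $Z$.

A \emph{peeling} of $T$ is a list of pairs of subspaces $X_\gamma\subseteq X$,
$Y_\gamma\subseteq Y$, for $\gamma=1,\dots,\kappa$, such that the spaces
\[
 F_0=0,\qquad F_\gamma=F_{\gamma-1}+\operatorname{span}T(X_\gamma,Y_\gamma)
\]
increase strictly to $F_\kappa=Z$. Its \emph{layers} are the induced maps
$X_\gamma\times Y_\gamma\to F_\gamma/F_{\gamma-1}$. The \emph{share} of a layer
is the dimension of its output divided by $\dim Z$. Write $T\peel_\delta S$ if,
in some peeling of $T$, the layers isomorphic to $S$ have total share at least
$1-\delta$. Three properties follow directly from the definition.
\begin{enumerate}
\item[(P1)] A layer can be replaced by a peeling of that layer. Hence
$T\peel_\delta S\peel_{\delta'}S'$ implies $T\peel_{\delta+\delta'}S'$. Also,
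$T\peel_\delta S$ implies $T\otimes W\peel_\delta S\otimes W$.
\item[(P2)] If $F'$ is spanned by $F$ and some values of $T$, we can \emph{fill}
the gap from $F$ to $F'$ with layers $\un1$. In particular $T\peel_0\un1$, so
tensor factors can be dropped.
\item[(P3)] For $A'\le A$ we have $\un A\peel_{A'/A}\un{A'}$ and
$B_i(A)\peel_{A'/A}B_i(A')$. Moreover $\un{r+s-1}\peel_0C_{12}(r,s)$, which
includes $\un s\peel_0B_1(s)$ and $\un r\peel_0B_2(r)$.
\end{enumerate}
The definition does not limit the number of layers. We pay for them in
Section~\ref{sec:rank}, and the price is small when $S$ has almost as many
outputs as $T$ on a logarithmic scale.

\begin{lemma}[Separation by peeling]\label{lem:sep}
Fix $0<\delta<1$ and let $M$ be large enough in terms of $\delta$. Let $T$ be a
sum of $M$ matched sectors sharing leg $i$, each of which, taken with the whole
of leg $i$, is isomorphic to $S$. If $L\ge M^{1+\delta}$ and
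$m=\lceil M^{1-\delta}\rceil$, then
\[
 \un L\otimes T\peel_\delta\un m\otimes S\otimes B_i(m).
\]
\end{lemma}

The proof, in Appendix~\ref{app:sep}, labels the sectors by lattice points and
orders the outputs of a multivariate convolution by a quadratic degree.

To apply the lemma repeatedly we use real exponents. A \emph{formal product}
$\sP$ is a finite product of symbols $T^y$, $\sU^y$ and $\sB_i^y$ with $y\ge0$.
Its instance $\sP_N$ at a real scale $N$ replaces them by
$T^{\otimes\lfloor yN\rfloor}$, $\un{e^{yN}}$ and $B_i(e^{yN})$, respectively.
Write $\sP\succ\sQ$ if, for every $0<\delta<1$,
\[
 \sP_N\peel_\delta\sQ_{(1-\delta)N}\qquad\text{for all large }N.
\]
By (P1)--(P3), this relation is transitive. It is preserved by multiplying both
sides by a formal product and by scaling all exponents. Exponents of equal
symbols may be added or lowered, since the factor $1-\delta$ absorbs all
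rounding.

\begin{lemma}[Shortening an input]\label{lem:rule}
Apply Lemma~\ref{lem:split} with $s=s'+1$, $e=1$ and $m=r+s'+s''-1$. If $i\ne3$,
let $q$ be the fraction of the outputs that belong to $T_1$. If $i=3$, let
$q\in(0,1)$ be arbitrary. Put $H=-q\log q-(1-q)\log(1-q)$. Then
\[
 C_{ij}(r,s)\otimes\sB_i^{\log m}\otimes\sU^H\ \succ\
 C_{ij}(r,s')^{1-q}\otimes C_{ik}(r,s'')^{q}\otimes
 \sB_i^{\log m+g}\otimes\sU^H,
\]
where
\begin{equation}\label{eq:gain}
 g=(1-q)\log\frac{m+1}{m(1-q)}+q\log\frac1{mq}.
\end{equation}
\end{lemma}

\begin{proof}
The variables of $(T_0+T_1+E)^{\otimes N}$ on legs $j$ and $k$ carry words in
$\{0,1\}^N$. A term that uses $E$ in some factor has more ones on leg $j$ than on
leg $k$. So the part in which both words have exactly $t$ ones is a sum of
$\binom Nt$ matched sectors sharing leg $i$, each isomorphic to
$T_0^{\otimes(N-t)}\otimes T_1^{\otimes t}$.

If $i=3$, the part with $t=\lfloor qN\rfloor$ is the single layer of a peeling.
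If $i\ne3$, pair the whole of leg $i$ with the span of the words with $t$ ones on
the other input. List these pairs by increasing $t$ if $k=3$, and by decreasing
$t$ if $j=3$. Terms that use $E$ then fall into earlier layers, so the layers are
the parts just described. Their shares are $\binom Ntq^t(1-q)^{N-t}$.

In either case, a share $1-o(1)$ lies in layers with $t=qN+o(N)$, which have
$e^{HN+o(N)}$ sectors. Apply Lemma~\ref{lem:sep} to each such layer with
$L=\lceil e^{(1+2\delta)HN}\rceil$, and remove surplus factors by (P2) and (P3).
Since $H+(1-q)\log(m+1)=\log m+g$, this takes the left side at scale
$(1+2\delta)N$ to the right side at scale $(1-2\delta)N$, losing a share
$\delta+o(1)$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\section{A peeling of the extremal shape}\label{sec:shape}

Iterating Lemma~\ref{lem:rule} converts a long convolution into a matrix product
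on the boundary $c=ab/(a+b)$. The next proposition is all that
Section~\ref{sec:rank} needs from this process.

\begin{proposition}\label{prop:peel}
Let $h_1,h_2>0$ be rational with $h_1+h_2=1$, and put $h_3=h_1h_2$. For every
$0<\delta<1$ there are arbitrarily large integers $R$ such that
\[
 \un R\otimes B_3(R^\delta)\ \peel_\delta\
 \MM\bigl(R^{(1-\delta)h_1},R^{(1-\delta)h_2},R^{(1-\delta)h_3}\bigr).
\]
\end{proposition}

\begin{proof}
Put $\ell=(h_2/2,\,h_1/2,\,1/2)$. Its entries sum to one, and
$h_i=4\ell_j\ell_k$. Let $p$ be a common denominator of the $\ell_i$. Constants
in this proof depend only on $\ell$.

We maintain integer lengths $L_1,L_2,L_3$ with sum $\sigma$, starting from
$L=\sigma_0\ell$ for a large multiple $\sigma_0$ of $p$. A \emph{step} lowers one
length by one. A \emph{period} consists of $p$ steps, of which $p\ell_j$ lower
$L_j$. Thus $L=\sigma\ell+O(1)$ throughout. We stop when $\sigma$ reaches a
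sufficiently large constant multiple of $p$.

Write $D_k=C_{ij}(L_i,L_j)$. The output dimension of $D_3$ is $L_1+L_2-1$, and
that of $D_1$ and $D_2$ is $L_3$. All three equal $\sigma/2+O(1)$. We work with
\[
 D_1^{\pi_1}\otimes D_2^{\pi_2}\otimes D_3^{\pi_3}\otimes\Gamma^{\log\sigma_0},
 \qquad \Gamma=\sU\otimes\sB_1\otimes\sB_2\otimes\sB_3,
\]
where $\pi$ is a probability vector, initially $(0,0,1)$.

Consider a step that lowers $L_j$. It does not affect $D_j$. For each $k\ne j$,
with $i$ the remaining leg, apply Lemma~\ref{lem:rule} to $D_k^{\pi_k}$ with
\[
 r=L_i,\qquad s=L_j,\qquad s''=L_k,\qquad m=\sigma-2.
\]
The factor $\Gamma^{\log\sigma_0}$ supplies the auxiliary factors and gets them
back. The two resulting convolutions are the new $D_k$ and $D_j$. If $i\ne3$, the
output dimensions above give $q=1/\sigma+O(\sigma^{-2})$. If $i=3$, we choose
$q=1/\sigma$. By \eqref{eq:gain}, $g=2/\sigma+O(\sigma^{-2})$, which is positive.
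So the step adds $2\pi_k/\sigma+O(\sigma^{-2})$ to the exponent of $\sB_i$, and
it replaces $\pi$ by
\[
 \pi+\frac{\mathbf e_j-\pi}{\sigma}+O(\sigma^{-2}),
\]
where $\mathbf e_j$ is the $j$th unit vector.

Over one period, $\pi-\ell$ is therefore replaced by
$(1-p/\sigma)(\pi-\ell)+O(\sigma^{-2})$. Equivalently, $(\pi-\ell)/\sigma$
changes by $O(\sigma^{-3})$. Summing over the periods gives
\[
 \|\pi-\ell\|/\sigma=O(\sigma_0^{-1}+\sigma^{-2}).
\]
Hence one period adds
\[
 \frac{2p}{\sigma}(\ell_j\pi_k+\ell_k\pi_j)+O(\sigma^{-2})
 =\frac{p\,h_i}{\sigma}+O(\sigma_0^{-1}+\sigma^{-2})
\]
to the exponent of $\sB_i$. The total over all periods is
$h_i\log\sigma_0-O(1)$. At the end we drop the remaining convolutions.

The initial $D_3$ satisfies $\sU^{\log\sigma_0}\succ D_3$ by (P3). Dividing all
exponents by $\log\sigma_0$, we have proved
\[
 \sU\otimes\Gamma\ \succ\ \Gamma\otimes
 \bigotimes_i\sB_i^{\,h_i-O(1/\log\sigma_0)}.
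\]
Use this $J$ times with the same $\Gamma$. Since $\sU^2\succ\sB_1\otimes\sB_2$,
we obtain
\[
 \sU^{J+3}\otimes\sB_3\ \succ\ \bigotimes_i\sB_i^{\,J(h_i-O(1/\log\sigma_0))}.
\]
Choose $\sigma_0$ and $J$ large, divide the exponents by $J+3$, and take an
instance at a large scale $\log R$.
\end{proof}

\section{From peelings to exact ranks}\label{sec:rank}

We now turn one fixed peeling into algorithms for all sizes. The saving comes
from the following observation, which replaces interpolation.

\begin{lemma}[Choosing coordinates]\label{lem:coords}
Let $\beta$ be obtained from $\un R\otimes B_3(D)$ by linear substitutions on the
two inputs. If its values lie in a subspace $W\subseteq\FF^R$, then
$\un{\dim W}\otimes B_3(D)\ge\beta$.
\end{lemma}

\begin{proof}
Some $\dim W$ of the $R$ coordinates determine the vectors of $W$ linearly.
Compute only those.
\end{proof}

We also need a cheap source of short inner products. The next lemma is a weak
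form of the results of Coppersmith and Lee. Its proof shows the main argument in
its simplest case.

\begin{lemma}\label{lem:seed}
For every $m\ge2$ there are $u_1,u_2$ between $m$ and $m^{O(1)}$ such that
$\rank\MM(u_1,u_2,m)=O(u_1u_2)$. For another such pair, this product takes
$O(u_1u_2\log^2m)$ operations.
\end{lemma}

\begin{proof}
We use Sch\"onhage's identity in the following form. Index the coordinates of
$\FF^{10}$ by the pairs $(\mu,\nu)\in\{1,2,3\}^2$ and one further symbol $*$, and
multiply vectors coordinatewise. Let $X_0$ consist of the vectors with entries
$x_\mu$ at $(\mu,\nu)$ and $\sum_\mu x_\mu$ at $*$. Let $Y_0$ consist of those
with entries $y_\nu$ and $\sum_\nu y_\nu$. Let $X_1$ and $Y_1$ consist of the
vectors that vanish at $*$ and have zero sums over $\mu$ and over $\nu$,
respectively.

The form $\varphi(z)=\sum z_{\mu\nu}-z_*$ vanishes on $X_0Y_0$, $X_0Y_1$ and
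$X_1Y_0$. On $X_1\times Y_1$ it gives a pairing of rank four, and the map
$X_0\times Y_0\to Z_0:=\ker\varphi$ is $\MM(3,3,1)$. Let $Z_1$ be a complement of
$Z_0$.

In the $N$th tensor power, take inputs indexed by the binary words with exactly
$t$ ones. Input words $w',w''$ contribute only to output words $w\le w',w''$. The
outputs with $t$ ones therefore give
\[
 \un{\tbinom Nt}\otimes\MM(3^{N-t},3^{N-t},4^t)\ \ge\ \MM(u_1,u_2,4^t),
 \qquad u_1=\tbinom Nt3^{N-t},\quad u_2=3^{N-t}.
\]
Let $N$ be the least multiple of $20$ with $4^{N/20}\ge m$. For $t=N/20$,
Lemma~\ref{lem:coords} bounds the rank by
$\sum_{t'\le t}\binom N{t'}9^{N-t'}\le2u_1u_2$, since each term is less than half
the next. For $t=N/10$ we have $10^N\le(N+1)u_1u_2$. In this case compute all
$10^N$ products and apply the linear maps by Yates's algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
The rank is at least the dimension of the largest leg. For the upper bounds,
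rescale so that $a+b=1$ and $c<ab$. Take a rational $h$ close to $(a,b,ab)$, a
small $\delta$, and a peeling from Proposition~\ref{prop:peel} with $R$ large.
Write $D=\lceil R^\delta\rceil\le R^{2\delta}$ and
$d_i=\lceil R^{(1-\delta)h_i}\rceil\le R^{h_i}$. Call the layers $\MM(d)$
\emph{good}, and refine all the others into layers $\un1$ by (P2). This peeling,
of length $\kappa$, stays fixed as $n$ grows. Choose complements with
$F_\gamma=F_{\gamma-1}\oplus Z_\gamma$, and put $z_\gamma=\dim Z_\gamma$.

\emph{Choosing a type.} For a rational $0<\theta\le1$, let $\pi_\gamma$ be the
probability distribution proportional to $z_\gamma\theta^\gamma$. At $\theta=1$
the good layers have probability at least $1-\delta$, and the entropy of $\pi$ is
at most
\[
 \log\frac R{d_1d_2}+\delta\log R\le2\delta\log R.
\]
Fix $\theta<1$ so close to one that these two bounds hold with $1-2\delta$ and
$3\delta\log R$. Let $N$ be such that $\nu=N\pi$ is integral. There are
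$M\le R^{3\delta N}$ words $w\in\{1,\dots,\kappa\}^N$ of type $\nu$, that is,
with $\nu_\gamma$ letters equal to $\gamma$. Each has the same number
$N'\ge(1-2\delta)N$ of good letters.

Put $X_w=\bigotimes_tX_{w_t}$, and define $Y_w$ and $Z_w$ likewise. With
$T=\un R\otimes B_3(D)$, consider
\[
 \beta\bigl((x_w),(y_w)\bigr)=\sum_{w\text{ of type }\nu}T^{\otimes N}(x_w,y_w),
 \qquad x_w\in X_w,\quad y_w\in Y_w.
\]
This map is obtained from $\un{R^N}\otimes B_3(MD^N)$ by substitutions on the
inputs. The summand $w$ takes values in $\bigoplus_{w'\le w}Z_{w'}$, where words
are compared letter by letter. Distinct words of one type are incomparable. So
projecting onto the spaces $Z_w$ of type $\nu$ gives
\begin{equation}\label{eq:beta}
 \beta\ \ge\ \un M\otimes\MM(d)^{\otimes N'}\ \ge\
 \MM\bigl(Md_1^{N'},d_2^{N'},d_3^{N'}\bigr).
\end{equation}

\emph{Bounding the space of values.} Let $A(\nu')$ be the total dimension of the
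spaces $Z_{w'}$ of type $\nu'$. Thus $A(\nu)=M(d_1d_2)^{N'}$. Under the
multinomial distribution with parameter $\pi$, the probability of $\nu'$ is
proportional to $A(\nu')\theta^{\sum_\gamma\gamma\nu'_\gamma}$, and it is largest
at $\nu'=\nu$. Suppose that $w'\le w$ and $\sum_t(w_t-w'_t)=f$. Then the type
$\nu'$ of $w'$ satisfies $A(\nu')\le\theta^fA(\nu)$, and it differs from $\nu$ by
at most $f$ in each coordinate. The values of $\beta$ therefore lie in a space
$W$ with
\[
 \dim W\le A(\nu)\sum_{f\ge0}(2f+1)^\kappa\theta^f=O(A(\nu)).
\]
By Lemma~\ref{lem:coords}, $\un{\dim W}\otimes B_3(MD^N)\ge\beta$. Tensor this
with $B_1(u_1)\otimes B_2(u_2)$, where $u_1,u_2$ come from Lemma~\ref{lem:seed}
with $m=MD^N\le R^{5\delta N}$. Together with \eqref{eq:beta}, this gives
\begin{equation}\label{eq:block}
 \rank\MM(A_1,A_2,A_3)=O(A_1A_2),\qquad
 (A_1,A_2,A_3)=\bigl(u_1Md_1^{N'},\,u_2d_2^{N'},\,d_3^{N'}\bigr).
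\end{equation}

\emph{Tiling the target.} For an absolute constant $C$, we have
$A_i\le R^{(h_i+C\delta)N}$ for $i=1,2$, and $A_3\ge R^{(h_3-\delta)N}$. Since
$c<ab$, we may choose $h$ and $\delta$ at the outset so that some $\lambda>0$
satisfies
\[
 \lambda(h_1+C\delta)<a,\qquad \lambda(h_2+C\delta)<b,\qquad
 \lambda(h_3-\delta)>c.
\]
For large $n$, take an admissible $N$ with $R^N=n^{\lambda+o(1)}$. Then
$A_1\le n^a$, $A_2\le n^b$ and $A_3\ge n^c$. Cover the output matrix by
$O(n^{a+b}/(A_1A_2))$ blocks and apply \eqref{eq:block} to each. The total rank
is $O(n^{a+b})$.

\emph{Counting operations.} Take $\theta=1$ instead, so that
$R^N\le(N+1)^\kappa A(\nu)$, and use the second pair $u_1,u_2$ of
Lemma~\ref{lem:seed}. Compute all $R^N$ coordinates of $\beta$. By Yates's
algorithm, encoding the inputs word by word costs
$O(NM(RD)^N(u_1+u_2))$, which is $O(NR^Nu_1u_2)$ because $u_i\ge MD^N$. The $R^N$
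products $\MM(u_1,u_2,MD^N)$ cost $O(N^2R^Nu_1u_2)$. Passing to a basis adapted
to the spaces $Z_w$ costs $O(NR^Nu_1u_2)$. So one block takes $A_1A_2N^{O(1)}$
operations, and we tile as before.

If $\FF$ is finite, construct the peeling over its algebraic closure. The peeling
is defined over a fixed finite extension, and the rest of this section works over
any field. Simulating the extension over $\FF$ costs a constant factor.
\end{proof}

\section{Separation with a reusable convolution}\label{sec:reuse}

The preceding proof spends a factor $n^{O(\delta)}$ in the dimensions, which is
not available for the shapes of Theorem~\ref{thm:all}. We now carry out the
shortening process on a single convolution and control every loss. The three legs
play symmetric roles from here on. Fix positive $\ell_1,\ell_2,\ell_3$ with sum
one, put $h_i=4\ell_j\ell_k$, and write
$\MM[x]=\MM(e^{h_1x},e^{h_2x},e^{h_3x})$.

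\begin{proposition}\label{prop:batch}
For every large $x$ there are positive integers $Q,R$ with
\[
 \un R\degen\un Q\otimes\MM[x],\qquad R\le Q\,e^xx^{O(1)},\qquad R\le e^{O(x)}.
\]
The exponents of $\varepsilon$ in the substitutions have absolute value at most
$\exp(O(x^{3/2}\sqrt{\log x}))$.
\end{proposition}

To track these exponents, fix a positive integer $G$. A degeneration has
\emph{height} at most the integer $y$ if its substitutions use exponents in
$[-yG,yG]$ and its error is $O(\varepsilon^G)$. Restrictions have height zero,
and the height of a direct sum is the largest height of a summand. To compose
degenerations of heights $y$ and $y'$, replace $\varepsilon$ by
$\varepsilon^{3y'+1}$ in the first. The result has height $y''$, where
\begin{equation}\label{eq:height}
 3y''+1=(3y+1)(3y'+1).
\end{equation}
The term $E$ of Lemma~\ref{lem:split} is removed at height one: multiply the
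variables of $T_1$ by $\varepsilon^G$ on leg $j$ and by $\varepsilon^{-G}$ on leg
$k$.

For each leg $i$ fix some $j\ne i$, and put
$A_i(r,d)=C_{ij}(\lfloor r\rfloor,\lfloor rd\rfloor)$ for real $r,d\ge1$. This
tensor will stand in for $\un r\otimes B_i(d)$. Unlike that tensor, it can
separate sectors at almost no cost.\begin{lemma}[One step]\label{lem:step}
Let $K\ge20$ be an integer and $\theta=1-5/K$. Suppose that $T\otimes B_i(m)$,
with $m\le K^2$, degenerates at height one to matched sectors
$T_0\otimes B_i(m_0)$ and $T_1\otimes B_i(m_1)$ sharing leg $i$. Let $q_0+q_1=1$,
and suppose that $q_0r,q_1r\ge K$, $r\le G$ and $d\ge K^4$. Then, at height at
most $K^3$,
\[
 T\otimes A_i(r,d)\ \degen\ \bigoplus_{v=0,1}T_v\otimes
 A_i\Bigl(\theta q_vr,\ \frac{m_v}{mq_v}\,d\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\bar r=\lfloor r\rfloor$ and $b=\lfloor d/((K+1)m)\rfloor$. By
\eqref{eq:basic},
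\[
 A_i(r,d)\ge C_{ij}(\bar r,K\bar r)\otimes B_i(b)\otimes B_i(m).
\]
Use the last factor to produce the two sectors.

Let $r_v=\lfloor\theta q_vr\rfloor$, $g=\lceil\bar r/K\rceil$ and $c=r_0-1+g$.
Then $r_0+r_1+2g\le\bar r$. On leg $i$ of $C_{ij}(\bar r,K\bar r)$ keep only the
indices $\alpha$ in
\[
 I_0=[0,r_0)\qquad\text{and}\qquad I_1=[c+g,\,c+g+r_1),
\]
and give $\alpha$ the weight $\max\{\alpha-c,0\}$. In sector $0$ the other legs
get weight zero. In sector $1$, give index $\beta$ on leg $j$ the weight
$\beta+c$, and index $\gamma$ on leg $k$ the weight $-\gamma$. A term of sector
$1$ then has total weight $\max\{c-\alpha,0\}$. So a term of sector $v$ has
weight zero if $\alpha\in I_v$, and weight at least $g$ otherwise.

Multiply each variable by $\varepsilon^{\lceil G/g\rceil}$ raised to its weight.
The weights have absolute value at most $(K+1)\bar r$, so this degeneration has
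height at most $3K^2$. Its limit is a direct sum, because $I_0$ and $I_1$ are
disjoint. Summand $v$ is
\[
 T_v\otimes C_{ij}(r_v,K\bar r)\otimes B_i(bm_v)\ \ge\
 T_v\otimes C_{ij}(r_v,K\bar rbm_v).
\]
Finally,
$K\bar rb\ge(1-\frac1K)\frac K{K+1}(1-\frac2K)\,rd/m\ge\theta rd/m$. By
\eqref{eq:height}, the total height is at most $12K^2+1\le K^3$.
\end{proof}

We think of $q_0,q_1$ as transition probabilities, and call $m_v/(mq_v)$ the
\emph{multiplier} of the transition on leg $i$. Put
\[
 \tau=\sqrt{\frac{\log x}x},\qquad
 n_k=\Bigl\lceil\frac{\ell_kx}{2\tau}\Bigr\rceil,\qquad
 \Lambda=2(n_1+n_2+n_3),\qquad K=10\Lambda,\qquad
 L_i(t)=\lceil K^2\ell_ie^{\tau t}\rceil.
\]
We use a Markov chain whose time $t$ runs from $\Lambda$ down to $0$. Its states
are the six ordered pairs $(i,j)$ of distinct legs. State $(i,j)$ at time $t$
stands for $C_{ij}(L_i(t),L_j(t+1))$. A step applies Lemma~\ref{lem:split} with
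$m=K^2$, $s'=L_j(t-1)$ and $s''=L_k(t-1)$. The sector $T_0$ leads to state
$(j,i)$ at time $t-1$. The sector $T_1$ leads to state $(k,i)$, and we call this
transition a \emph{flip}. The \emph{record} of a path lists how often it uses
each of the twelve transitions.

\begin{lemma}[The walk]\label{lem:walk}
For large $x$ there are multiplicities $e_{ij}$ satisfying \eqref{eq:room} and
flip probabilities $q_{ij}=\Theta(\tau)$, both independent of time, for which
every multiplier is at least one. Moreover, starting from state $(1,2)$, some
\emph{target record} of $\Lambda$ steps and $O(x)$ flips has probability at least
$\Lambda^{-12}$, and its multipliers on leg $i$ have product at least
$\exp(h_ix-O(\log x))$ for each $i$.
\end{lemma}

Appendix~\ref{app:walk} gives the proof. The two input lengths overtake each
other in turn, which makes the first-order errors cancel. The remaining loss is
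$O(x\tau^2)=O(\log x)$.

\begin{proof}[Proof of Proposition~\ref{prop:batch}]
A record determines the current time, the current state, and the product of the
multipliers on each leg. There are at most $\Lambda^{13}$ records. Cut each path
into \emph{phases}, where a phase ends after $\lceil x/\log x\rceil$ flips or at
time $0$. We drop paths with more flips than the target record, so a path has at
most $P=O(\log x)$ phases. Since $q_{ij}=\Theta(\tau)$ and $\Lambda\tau=O(x)$,
every initial segment of a phase has probability at least $e^{-C_0x}$ for some
constant $C_0$. Put
\[
 r=G=\lceil4Ke^{C_0x}\rceil,\qquad d_0=4^PK^4=x^{O(1)}.
\]

\emph{One phase.} Let $D$ be the current convolution, and suppose that all
$d_i\ge K^4$. By \eqref{eq:basic},
\[
 \un{8r^3}\otimes D\otimes\MM(d)\ \ge\ D\otimes\bigotimes_iA_i(r,d_i).
\]
At each step apply Lemma~\ref{lem:step} to the factor $A_i$ of the shared leg.
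Its hypotheses hold because $\theta^\Lambda\ge\frac12$ and the multipliers are at
least one. Each possible course of the phase, of probability $\mu$, produces one
direct summand $D'\otimes\bigotimes_iA_i(r_i,d_i')$. Here $r_i\ge K$,
$r_1r_2r_3\ge r^3\mu/2$, and $d_i'$ is $d_i$ times the multipliers on leg $i$.
Again by \eqref{eq:basic},
$A_i(r_i,d_i')\ge\un{\lfloor r_i\rfloor}\otimes B_i(d_i'/4)$. Thus a \emph{batch}
of $8r^3$ copies of $D\otimes\MM(d)$ yields, for all courses at once, at least
$r^3\mu/4$ copies of $D'\otimes\MM(d'/4)$.

\emph{All phases.} Start with $Q_0=8r^3\,64^P\Lambda^{26}$ copies of the initial
convolution tensored with $\MM(d_0,d_0,d_0)$. At each positive time, collect the
summands that have just finished a phase with the same record. They are
isomorphic. Let $w$ be the probability of the retained paths leading to them, and
drop them if $w<\Lambda^{-26}$. Otherwise we claim that, after $p$ phases, there
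are at least $64^{-p}Q_0w$ of them. Indeed, this number is at least $8r^3$, so at
least half of the copies fill complete batches, and the next phase costs a
further factor $32$. This proves the claim by induction. The choice of $d_0$
keeps all $d_i\ge K^4$.

The dropped records have total probability at most $\Lambda^{-13}$. At time $0$
the target record therefore retains at least $64^{-P}Q_0\Lambda^{-12}/2$ copies.
Let $Q=Q_0/x^{O(1)}$ be this number, rounded up, and drop the final convolution.
By Lemma~\ref{lem:walk}, each copy is a matrix product with dimensions at least
$e^{h_ix}/x^{O(1)}$. The missing factors, and the initial $\MM(d_0,d_0,d_0)$,
cost $x^{O(1)}$ by the schoolbook algorithm. The initial convolution has rank
$O(K^2e^{\tau\Lambda})=e^xx^{O(1)}$. This gives both bounds on $R$.

Let all summands take their steps simultaneously. Everything between two steps is
a restriction, so the total height is at most $(3K^3+1)^\Lambda$. Since
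$G=e^{O(x)}$ and $\Lambda\log K=O(x^{3/2}\sqrt{\log x})$, the exponents are as
claimed.
\end{proof}

\section{From batches to running times}\label{sec:time}

Proposition~\ref{prop:batch} computes many independent products approximately. It
remains to make the computation exact and to use it for a single product.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\ell=(bc,ca,ab)/(ab+bc+ca)$. Then $h=(a,b,c)/\Phi$, so the target is
$\MM[\Phi\log n]$. We measure cost either by border rank or by the total number
of operations in a bilinear algorithm. The second measure also bounds the rank.

We first claim that, for a constant $C$ and every large $y$, some number
$Q\le e^{Cy}$ of independent copies of $\MM[y]$ have total cost at most
$Qe^{y+O(E(y))}$. Here $E(y)=\log y$ for the first measure and
$E(y)=y^{3/5}(\log y)^{4/5}$ for the second. The first case is
Proposition~\ref{prop:batch}.

For the second case, put $N=\lceil y^{3/5}(\log y)^{-1/5}\rceil$ and $x=y/N$.
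Both $N\log x$ and $x^{3/2}\sqrt{\log x}$ are $O(E(y))$. Take the $N$th tensor
power of the degeneration in Proposition~\ref{prop:batch}. It is a polynomial in
$\varepsilon$ of degree $e^{O(E(y))}$, whose constant term restricts to $Q^N$
copies of $\MM[y]$. Recover that term by interpolation at nonzero points. At each
point there are $R^N\le Q^Ne^{y+O(E(y))}$ products. The three linear maps are
Kronecker powers of matrices with at most $R$ rows and columns, so they take
$O(NR^{N+1})$ operations. Since $NR=e^{O(E(y))}$ and $Q^N\le e^{O(y)}$, the claim
follows.

Now let $V(x)$ be the larger of $e^x$ and the cost of $\MM[x]$, and put
$y=x/(C+1)$. Apply an optimal algorithm for $\MM[x-y]$ to blocks of shape
$\MM[y]$. A linear operation on blocks costs $O(e^y)$, because
$h_i+h_j=4\ell_k(1-\ell_k)\le1$. There are at most $V(x-y)$ block products. Since
$Q\le e^{x-y}\le V(x-y)$, they fit into at most $2V(x-y)/Q$ groups of size $Q$.
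Hence
\[
 V(x)\le V(x-y)\,e^{y+O(E(y))}.
\]
The argument $x$ shrinks geometrically under iteration. We obtain
$V(x)\le e^{x+O(\log^2x)}$ for border rank, and $V(x)\le e^{x+O(E(x))}$ for
operations. Set $x=\Phi\log n$.

The construction needs only $n^{O(1)}$ distinct field elements. Over a finite
field it therefore works in an extension of degree $O(\log n)$, and simulating
this extension multiplies either cost by $O(\log^2n)$.
\end{proof}

\section{Applications}

The following consequences count arithmetic operations. Let $0<\eta<\frac14$ be
fixed.

\begin{enumerate}
\item \textbf{Sparse products.} Suppose that two $n\times n$ matrices have at
most $m=n^{5/4-\eta}$ nonzero entries each. Following Yuster and Zwick~\cite{yz},
treat the $n^{1/2-2\eta}$ fullest columns of the first matrix by a dense product.
The other columns need at most $m^2/n^{1/2-2\eta}=n^2$ scalar products. By
Theorem~\ref{thm:thin}, the total is $n^2(\log n)^{O(1)}$.

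\item \textbf{Evaluation on all pairs.} Let $p(x,y)=\sum_tf_t(x)g_t(y)$ have at
most $n^{1/2-\eta}$ terms, and let the values of the $f_t$ and $g_t$ on two sets
of $n$ points be given. Then all $n^2$ values of $p$ can be computed with
$(\log n)^{O(1)}$ operations per value. This is the use of Coppersmith's
algorithm in~\cite{wil}, where the number of terms is limited to about
$n^{0.172}$.
\end{enumerate}

\clearpage
\appendix

\section{Splitting a polynomial product}\label{app:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $P_s$ be the space of polynomials in $t$ of degree less than $s$. Put
$\delta=s-s'$ and $p=r+s'+s''-1$. The tensor describes the action of $f\in P_r$
by multiplication, from $P_s^m$ on leg $j$ to $P_{s+r-1}^m$ on leg $k$. On both
spaces consider the map
\[
 \psi(y_0,\dots,y_{m-1})=\sum_bt^{b\delta}y_b.
\]
It commutes with multiplication by $f$, and it maps onto $P_{s'+m\delta}$ and
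$P_{s'+r-1+m\delta}$, respectively.

The vectors with $t^\delta w$ in position $b$ and $-w$ in position $b+1$, for
$0\le b\le m-2$, lie in the kernel of $\psi$. Here $w$ ranges over $P_{s'}$ on
leg $j$ and over $P_{s'+r-1}$ on leg $k$. By counting dimensions, they span the
kernel. They form $m-1$ copies of $C_{ij}(r,s')$.

For each $a\in\{0,p,\dots,ep\}$ we have $a\le m\delta$ by \eqref{eq:room}. Write
$a=b\delta+a'$ with $0\le b<m$ and $0\le a'\le\delta$. The vectors with $t^{a'}w$
in position $b$ form another copy of $C_{ij}(r,s')$. Its image under $\psi$
occupies the degrees $[a,a+s')$ on leg $j$ and $[a,a+s'+r-1)$ on leg $k$. These
intervals are disjoint for different $a$. So we have $m+e$ independent copies,
and multiplication by $f$ maps their inputs into their outputs. They form $T_0$.

The quotients by these subspaces have bases consisting of the remaining
monomials. For $a=0,p,\dots,(e-1)p$, these have degrees in $[a+s',a+p)$ on leg
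$j$ and in $[a+s'+r-1,a+p)$ on leg $k$. There is also a final interval of length
$m\delta-ep$ on each leg, which we delete. Multiplication raises degrees by less
than $r$, so intervals with different $a$ do not interact in the quotient. Each
$a$ contributes
\[
 \sum_{0\le\alpha<r}\ \sum_{0\le\beta<s''}
 x^{(i)}_{r-1-\alpha}\;x^{(j)}_{a+s'+\alpha+\beta}\;x^{(k)}_{a+s'+r-1+\beta}.
\]
One reversal of leg $i$ identifies all $e$ of these with $C_{ik}(r,s'')$. They
form $T_1$. After lifting the quotient bases, the only other terms lead from
inputs of $T_1$ to outputs of $T_0$.
\end{proof}

\section{Separation by peeling}\label{app:sep}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Fix integers $\nu>2+2/\delta$ and $K\ge4\nu/\delta$, and let $M\to\infty$.
Intervals below consist of integers, and $t^g$ denotes a monomial in $\nu$
variables.

\emph{A shared input.} By symmetry let $i=1$, with sectors $X\times Y_h\to Z_h$.
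Put $r=\lceil(\nu M)^{1/(\nu-2)}\rceil$ and $s=Kr$. On $[0,r)^\nu$ the squared
norm takes at most $\nu r^2$ values, so some sphere $|h|^2=\rho$ contains $M$ of
these points. Use them as the labels $h$ of the sectors. Since
$(r+s-1)^\nu=o(L)$, property (P3) lets us replace $\un L$ by
$C_{12}(r,s)^{\otimes\nu}$, losing a share $o(1)$.

For $g\in[0,r)^\nu$ and $u\in[0,s)^\nu$, the products of $X\otimes t^g$ and
$Y_h\otimes t^u$ span the block $Z_h\otimes t^{g+u}$. Give this pair of spaces
the degree
\begin{equation}\label{eq:degree}
 |g|^2+2\langle h,u\rangle+|h|^2=|g-h|^2+2\langle h,g+u\rangle.
\end{equation}
Let $F^w$ be the sum of the blocks that arise in degree at most $w$. Call $(h,u)$
a \emph{column of degree $w$} if $u\in[1,s-2]^\nu$ and
$2\rho+2\langle h,u\rangle=w$.

Take such a column and a point $g$ on the sphere. If $g\ne h$, move one
coordinate of $g$ one unit towards $h$, and move $u$ in the opposite direction.
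The block is unchanged and \eqref{eq:degree} decreases, so the block lies in
$F^{w-1}$. If $g=h$, then $w$ is the least degree in which the block arises, by
the right side of \eqref{eq:degree}. Distinct columns give distinct such blocks.

We peel in order of increasing $w$. Having reached $F^{w-1}$, repeatedly choose
$m$ distinct labels $h$, each with $m$ unused columns of degree $w$. Pair the sum
of the spaces $X\otimes t^h$ over these labels with the sum of the spaces
$Y_h\otimes t^u$ over these columns. By the preceding paragraph, the layer is
$\un m\otimes S\otimes B_1(m)$. When no further choice is possible, fill up to
$F^w$.

At that point at most $Mm+ms^\nu\le2ms^\nu$ columns of degree $w$ are unused.
There are $O(r^2)$ degrees, and $r^2m=o(M)$. So all but $o(Ms^\nu)$ of the
$M(s-2)^\nu$ columns are used. There are $M(r+s-1)^\nu$ blocks in all, so the
chosen layers have share at least $1-2\nu/K-o(1)\ge1-\delta$.

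\emph{A shared output.} Let $i=3$, with sectors $X_v\times Y_v\to Z$. Put
$r=\lfloor M^{1/\nu}/2\rfloor$, and replace $\un L$ by
$C_{12}(r,r)^{\otimes\nu}$ as before. The output blocks are $Z\otimes t^v$ with
$v\in[0,2r-2]^\nu$. There are at most $M$ of them, so we can assign a different
sector to each $v$.

The number of $g$ with $g,v-g\in[0,r)^\nu$ is $\prod_\mu(r-|v_\mu-r+1|)$. It is
at least $(r/K)^\nu$ for all but a fraction $2\nu/K$ of the points $v$. Call
these points \emph{good}. The inner product $\langle v,g\rangle$ takes $O(r^2)$
values, and $m=o(r^{\nu-2})$. So for each good $v$ there is a set $J_v$ of $m$
such $g$ on which $\langle v,g\rangle$ is constant. For $g,g'\in J_v$, the
products of $X_v\otimes t^g$ and $Y_v\otimes t^{v-g'}$ span the block at
$v+g-g'$, and
\[
 |v+g-g'|^2=|v|^2+|g-g'|^2.
\]

We peel the spheres $|v|^2=w$ in order of decreasing $w$. On one sphere, take
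disjoint groups of $m$ good points. For each group, pair the sum of the spaces
$X_v\otimes t^g$ with the sum of the spaces $Y_v\otimes t^{v-g}$, over $v$ in the
group and $g\in J_v$. Different sectors do not interact, and terms with $g\ne g'$
fall on spheres that are already covered. So the layer is
$\un m\otimes S\otimes B_3(m)$. Then fill the rest of the sphere. Only
$O(r^2m)=o(r^\nu)$ good points are left over in total, so the share is again at
least $1-2\nu/K-o(1)$.
\end{proof}

\section{The walk}\label{app:walk}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
\emph{Multiplicities.} Put
\[
 \Delta=\ell_i+(\ell_j+\ell_k)e^{-\tau},\qquad
 \eta^*=\frac{\ell_j(e^\tau-e^{-\tau})}{\Delta},\qquad
 e_{ij}=\lfloor K^2\eta^*\rfloor-2,\qquad \eta_{ij}=\frac{e_{ij}}{K^2}.
\]
At time $t$, let $y=K^2e^{\tau t}\ge K^2$. Then $r+s'+s''-1\le y\Delta+2$ and
$s-s'\ge y\Delta\eta^*-1$. For large $x$ we have $\Delta\ge\frac34$ and
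$\eta^*\le\frac14$. Hence
\[
 (K^2\eta^*-2)(y\Delta+2)\le K^2(y\Delta\eta^*-1),
\]
which gives \eqref{eq:room}. Since $K^{-2}=O(\tau^3)$, Taylor expansion gives
$\eta_{ij}=2\ell_j\tau(1+(1-\ell_i)\tau)+O(\tau^3)$, and so
\begin{equation}\label{eq:taylor}
 \log(1+2\eta_{ij})=4\ell_j\tau\bigl(1+(\ell_k-\ell_j)\tau\bigr)+O(\tau^3).
\end{equation}

\emph{Probabilities.} Put
\[
 f_i=\bigl\lfloor\min\{n_k\eta_{ij},\,n_j\eta_{ik}\}\bigr\rfloor
 =\ell_j\ell_kx+O(x\tau),\qquad q_{ij}=\frac{f_i}{n_k}.
\]
Then $q_{ij}\le\eta_{ij}$ and $q_{ij}=\eta_{ij}+O(\tau^2)$. The two multipliers
are $(1+\eta_{ij})/(1-q_{ij})$ and $\eta_{ij}/q_{ij}$, and both are at least one.

\emph{The target record.} Let it leave each state $(i,j)$ exactly $n_k$ times, of
which $f_i$ are flips. It has $\Lambda$ steps and $O(x)$ flips. The state $(j,i)$
is entered $n_k-f_i$ times from $(i,j)$ and $f_i$ times by a flip from $(i,k)$.
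So the counts define a strongly connected multigraph with equal in- and
out-degrees. Fix a spanning tree directed towards $(1,2)$.

Sample $n_k$ independent exits in advance at each state $(i,j)$. The probability
that exactly $f_i$ of them are flips is at least $1/(n_k+1)\ge1/\Lambda$, since
$f_i$ is the mode. Given this, the last exit follows the tree with probability at
least $1/\Lambda$, at each state other than $(1,2)$. All these events hold
together with probability at least $\Lambda^{-12}$.

In that case the walk from $(1,2)$ uses every sampled exit, by the last-exit
argument of~\cite{best}. Indeed, by the equality of degrees it can run out of
exits only at $(1,2)$, and then every arc into $(1,2)$ has been used. An unused
exit elsewhere would leave the tree arc of that state unused, and with it all the
following tree arcs up to $(1,2)$, a contradiction.

\emph{The product of the multipliers.} Abbreviate $\eta=\eta_{ij}$, $q=q_{ij}$
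and $q^*=\eta/(1+2\eta)$. The average logarithm of a multiplier at state $(i,j)$
is
\[
 (1-q)\log\frac{1+\eta}{1-q}+q\log\frac\eta q
 =\log(1+2\eta)-\operatorname{KL}(q\,\|\,q^*).
\]
The binary relative entropy here is at most $(q-q^*)^2/(q^*(1-q^*))=O(\tau^3)$.
Multiply by $n_k=\ell_kx/(2\tau)+O(1)$ and use \eqref{eq:taylor}. The state
$(i,j)$ contributes
\[
 2\ell_j\ell_kx\bigl(1+(\ell_k-\ell_j)\tau\bigr)+O(x\tau^2).
\]
When we add the contribution of $(i,k)$, the terms linear in $\tau$ cancel. The
sum is $4\ell_j\ell_kx+O(x\tau^2)=h_ix+O(\log x)$.
\end{proof}

\end{document}
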